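\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cE {\mathcal E}
\def \cF {\mathcal F}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary example for the slicing inequality \\ for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $S_n$ for the best constant in the inequality
$$ \int_K f \le S_n \cdot |K|^{1/n} \cdot \max_{\xi \in S^{n-1}} \int_{K \cap \xi^\perp} f, $$
where $K \subseteq \RR^n$ is a centrally-symmetric convex body and $f \geq 0$ is continuous on $K$.
Koldobsky showed that $S_n \leq 2 \sqrt{n}$. Klartag and Koldobsky showed that
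$S_n \geq c \sqrt{n} / \sqrt{\log \log n}$, and Klartag and Livshyts removed the double logarithm.
We give a short, self-contained proof of the sharp bound $S_n \geq c \sqrt{n}$.
The body is the symmetric convex hull of $8n$ random unit vectors, and the density
is obtained by repeating a single averaging step.
\end{abstract}

\section{Introduction}

Let $f$ be a continuous probability density on a centrally-symmetric convex body of volume one
in $\RR^n$. How small can the integrals of $f$ over all hyperplanes be? To make the question
precise, denote by $S_n$ the least $S > 0$ such that
\begin{equation} \label{eq_slicing}
\int_K f \le S \cdot |K|^{1/n} \cdot \max_{\xi \in S^{n-1}} \int_{K \cap \xi^\perp} f
\end{equation}
whenever $K \subseteq \RR^n$ is a convex body with $K = -K$ and $f: K \to [0, \infty)$ is continuous.
In this formula $|K|$ stands for volume, and $\xi^\perp$ is the hyperplane through the origin with
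unit normal $\xi$.

\smallbreak
Whether (\ref{eq_slicing}) holds with a universal constant when $f \equiv 1$ is Bourgain's slicing
problem \cite{Bou}, which was answered affirmatively by Klartag and Lehec \cite{KLe}.
For general $f$, Koldobsky proved that a universal constant suffices when $K$ is an intersection body
\cite{Kol12} or an unconditional body \cite{Kol15}, and that $S_n \leq 2 \sqrt{n}$ always \cite{Kol14}.
The main theorem of Klartag and Koldobsky \cite[Theorem 1.1]{KK} places $S_n$ between
$c \sqrt{n} / \sqrt{\log \log n}$ and $C \sqrt{n}$ for all $n \geq 3$. The remaining gap was closed by
Klartag and Livshyts \cite{KLi}. The purpose of this note is to give a simple proof of the theorem
in this sharp form:

\begin{theorem} \label{thm_main}
For all $n \geq 3$ we have
$$ c \sqrt{n} \leq S_n \leq 2 \sqrt{n}, $$
with a universal constant $c > 0$.
\end{theorem}

Koldobsky's argument for the upper bound is recalled in Section \ref{sec_upper}.
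Our contribution is the proof of the lower bound, given in Section \ref{sec_example}.
As in \cite[Theorem 1.3]{KK} and \cite[Theorem 1.1]{KLi}, the density is even and the estimate
covers all affine hyperplanes:

\begin{theorem} \label{thm_example}
Let $n \geq 3$. Then one can find a centrally-symmetric convex body $T \subseteq \RR^n$, which is a
polytope with at most $16 n$ vertices, and an even, continuous probability density $f$ on $\RR^n$
that vanishes outside $T$, such that
$$ \int_{H} f \leq \frac{C}{\sqrt{n}} \cdot |T|^{-1/n} $$
for every affine hyperplane $H \subseteq \RR^n$. One may take $C = 4 \cdot 10^5$.
\end{theorem}

The example in \cite{KK} is a random polytope, carrying the convolution of a Gaussian with empirical
measures on two spheres of different radii. In \cite{KLi} the number of spheres grows with $n$.
Each sphere gets its own sample, whose smoothed marginals are estimated, in all directions and at
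all points, by concentration inequalities and random rounding. These estimates have to be accurate
enough to be multiplied over all of the radii. The volume is then bounded through the Khatri--Sidak
and Santal\'o inequalities. Tao \cite{Tao} recently extended the sharp bound to higher codimension,
again with several radii and random rounding, using Maurey's lemma for the volume.
Versions with a single radius appear in Haddad \cite{Had} and in Koldobsky and Zvavitch \cite{KZ};
they are easier, but lose a factor of $\sqrt{\log n}$.

\smallbreak
We keep two ideas from \cite{KK}: the body is a random polytope, and the measure is a convolution
over several scales. The difference is that the same $8n$ unit vectors serve at every scale, and only
one crude property of them is needed: no slab $\{ |x \cdot \xi| \leq c / \sqrt{n} \}$ contains more than
a quarter of them. Let $X$ be a random point in their symmetric convex hull. Pick one of the vectors,
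say $\theta$, at random, and move $X$ halfway towards a uniform point of the segment $[-\theta, \theta]$.
If $\theta$ is outside the slab, then the new marginal density in the direction $\xi$ is at most
$C \sqrt{n}$, whatever the law of $X$. If $\theta$ is inside the slab, then the supremum of the marginal
density at most doubles. Hence one step replaces a bound $M$ on all hyperplane integrals by
$M/2 + C \sqrt{n}$, and repeating it leads to a bound of order $\sqrt{n}$.
Since there are so few vertices, Carath\'eodory's theorem gives $|T|^{1/n} \leq C/n$.
No nets, concentration inequalities or Gaussian measures are involved.

\smallbreak
The facts about the polytope are classical, though we prove them in full. Such random polytopes, and
the volume estimate of Lemma \ref{lem_volume}, go back to Gluskin \cite{Glu}. The slab property,
Lemma \ref{lem_slab}, is a form of Kashin's theorem \cite{Kas}. We derive it by the kind of counting
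that is known in learning theory as sample compression, see \cite{FW}. Kashin's theorem was used to
build related extremal examples, for the Gordon--Lewis constant, by Figiel and Johnson \cite{FJ}.
The repeated averaging is modeled on the usual construction of self-similar measures \cite{Hut}.

\medskip
By a convex body we mean a compact convex set that has interior points. We write $x \cdot y$ for the
scalar product, $B^n$ for the Euclidean unit ball, and $\sigma$ for the uniform probability measure on
its boundary $S^{n-1}$. The surface area of the sphere is $|S^{n-1}| = n |B^n|$. Integrals over hyperplanes
are taken with respect to the $(n-1)$-dimensional Lebesgue measure, and $c, C$ denote positive universal
constants. From now on $n \geq 3$.

\section{The upper bound from John's ellipsoid} \label{sec_upper}

This section contains the argument of \cite{Kol14} and \cite[Section 2]{KK}, written for ellipsoids so
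that intersection bodies are not needed. It is not used in Section \ref{sec_example}.

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{thm_main}}]
Let $K$ and $f$ be as in (\ref{eq_slicing}). Extend $f$ by zero outside $K$, and set
$M = \max_{\xi} \int_{\xi^\perp} f$. John's theorem \cite{John} provides a symmetric, positive-definite
matrix $A$ such that the ellipsoid $\cE = A (B^n)$ satisfies $K \subseteq \cE \subseteq \sqrt{n} K$.
The function $h(y) = \det A \cdot f(Ay)$ vanishes outside $B^n$, and $\int h = \int_K f$.

For $\theta \in S^{n-1}$, the map $A$ takes $\theta^\perp$ onto $(A^{-1} \theta)^\perp$ and multiplies
$(n-1)$-dimensional volumes there by $\det A \cdot |A^{-1} \theta|$. Therefore
$\int_{\theta^\perp} h \leq M \rho(\theta)$, where $\rho(\theta) = 1 / |A^{-1} \theta|$ is the radial
function of $\cE$. By H\"older's inequality,
\begin{equation} \label{eq_above}
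\int_{S^{n-1}} \left( \int_{\theta^\perp} h \right) d \sigma(\theta)
\leq M \left( \int_{S^{n-1}} \rho^n d \sigma \right)^{1/n}
= M \frac{|\cE|^{1/n}}{|B^n|^{1/n}} \leq M \sqrt{n} \, \frac{|K|^{1/n}}{|B^n|^{1/n}}.
\end{equation}
On the other hand, if $\theta$ is uniform in $S^{n-1}$, then so is a uniform point of
$S^{n-1} \cap \theta^\perp$. Using polar coordinates, and $r^{n-2} \geq r^{n-1}$ on $[0,1]$, we get
\begin{equation} \label{eq_below}
\int_{S^{n-1}} \left( \int_{\theta^\perp} h \right) d \sigma(\theta)
= |S^{n-2}| \int_{S^{n-1}} \int_0^1 r^{n-2} h(r u) \, dr \, d \sigma(u)
\geq \frac{|S^{n-2}|}{|S^{n-1}|} \int_K f.
\end{equation}
Together, (\ref{eq_above}) and (\ref{eq_below}) yield
$$ \int_K f \leq \frac{n}{n-1} \cdot \frac{|B^n|^{(n-1)/n}}{|B^{n-1}|} \cdot \sqrt{n} \, |K|^{1/n} M
\leq 2 \sqrt{n} \, |K|^{1/n} M, $$
since $|B^n|^{1/n} = \sqrt{\pi} / \Gamma(1 + n/2)^{1/n}$ decreases with $n$, by the log-convexity of $\Gamma$.
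\end{proof}

\section{The example} \label{sec_example}

We turn to Theorem \ref{thm_example}. The construction has two parameters,
$$ N = 8n \qquad \text{and} \qquad a = \frac{1}{1000 \sqrt{n}}. $$
We begin with the familiar estimate for the measure of a slab.

\begin{lemma} \label{lem_one}
Let $\Theta$ be uniformly distributed in $S^{n-1}$, and let $v \in \RR^n$ satisfy $|v| \geq 1$. Then
$\PP ( |\Theta \cdot v| \leq a ) \leq 1/1000$.
\end{lemma}

\begin{proof}
We may assume that $|v| = 1$. The density of $Z = \Theta \cdot v$ on $[-1,1]$ has the form
$\beta (1 - s^2)^{(n-3)/2}$, so it is at most $\beta$. Moreover,
$$ \frac{2 \beta}{n-1} = \EE |Z| \leq \sqrt{\EE Z^2} = \frac{1}{\sqrt{n}}. $$
Thus $\PP(|Z| \leq a) \leq 2 \beta a \leq a \sqrt{n} = 1/1000$.
\end{proof}

The next lemma deals with all slabs at once. The point is that only those slabs that are determined by
$n$ of the vectors have to be examined.

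\begin{lemma} \label{lem_slab}
There are $\theta_1, \ldots, \theta_N \in S^{n-1}$ such that for every $\xi \in S^{n-1}$,
\begin{equation} \label{eq_slab}
\# \{ i \, ; \, |\theta_i \cdot \xi| \leq a \} < 2n = N/4.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta_1, \ldots, \theta_N$ independently and uniformly in $S^{n-1}$. Almost surely, any $n$ of
them are linearly independent. Given disjoint sets $I, J \subseteq \{ 1, \ldots, N \}$ of size $n$ and
signs $\eps \in \{ -1, 1 \}^I$, define $v \in \RR^n$ by the equations
\begin{equation} \label{eq_vertex}
\theta_i \cdot v = \eps_i a \qquad \qquad (i \in I).
\end{equation}
Call the triple $(I, J, \eps)$ {\it bad} if $|v| \geq 1$ and $|\theta_j \cdot v| \leq a$ for all $j \in J$.
The vector $v$ is independent of $(\theta_j)_{j \in J}$, so by Lemma \ref{lem_one} a given triple is bad
with probability at most $1000^{-n}$. The number of triples is at most
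$$ 2^n \binom{8n}{n}^2 \leq 2^n (8e)^{2n} < 1000^n. $$
We may therefore fix the vectors so that any $n$ of them are linearly independent and no triple is bad.

Suppose that (\ref{eq_slab}) fails for some $\xi \in S^{n-1}$. Then there is a set $L$ of $2n$ indices
such that $\xi$ belongs to
$$ P = \{ y \in \RR^n \, ; \, |\theta_i \cdot y| \leq a \ \text{ for all } i \in L \}. $$
This is a bounded polytope containing a unit vector, so it has a vertex $v$ with $|v| \geq 1$.
At a vertex, $n$ linearly independent constraints hold with equality. That is, $v$ satisfies
(\ref{eq_vertex}) for some $I \subseteq L$ of size $n$ and some signs $\eps$. But then
$(I, L \setminus I, \eps)$ is bad, a contradiction.
\end{proof}

Fix vectors as in Lemma \ref{lem_slab}, and set
$$ T = \conv \{ \pm \theta_1, \ldots, \pm \theta_N \}. $$
By (\ref{eq_slab}) these vectors span $\RR^n$, so $T$ is a centrally-symmetric convex body.

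\begin{lemma} \label{lem_volume}
$\displaystyle |T|^{1/n} \leq 16 e^2 / n$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, applied in a facet, each boundary point of $T$ is a convex combination of at
most $n$ of the points $\pm \theta_i$. Hence $T$ is covered by the sets
$\conv \{ \pm \theta_i \, ; \, i \in I \}$ with $\#(I) = n$. Such a set has volume
$2^n |\det (\theta_i)_{i \in I}| / n! \leq 2^n / n!$, because the $\theta_i$ are unit vectors. Therefore
\begin{equation*}
|T| \leq \binom{8n}{n} \frac{2^n}{n!} \leq (8e)^n \left( \frac{2e}{n} \right)^n. \qedhere
\end{equation*}
\end{proof}

It remains to find the density. Let $\cF$ be the class of all even, continuous probability densities on
$\RR^n$ that vanish outside $T$. It is non-empty, since the origin is an interior point of $T$.
For $f \in \cF$, $\xi \in S^{n-1}$ and $t \in \RR$ we write
$$ f_\xi(t) = \int_{t \xi + \xi^\perp} f \qquad \text{and} \qquad
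M(f) = \sup_{\xi \in S^{n-1}, \, t \in \RR} f_\xi(t). $$
Then $\int_{\RR} f_\xi = 1$ by Fubini's theorem, and $M(f)$ is finite because $f$ is bounded and
compactly supported.

\begin{proposition} \label{prop_step}
For every $f \in \cF$ there exists $g \in \cF$ with
$$ M(g) \leq \frac{M(f)}{2} + \frac{1}{a}. $$
\end{proposition}

\begin{proof}
Let $X$ have density $f$, let $s$ be uniform in $[-1,1]$ and let $i$ be uniform in $\{1, \ldots, N\}$,
all independent. The midpoint $(X + s \theta_i)/2$ has density
$$ g(x) = \frac{1}{2N} \sum_{i=1}^N \int_{-1}^1 2^n f(2x - s \theta_i) \, ds \qquad \qquad (x \in \RR^n). $$
This function is even and continuous. It vanishes outside $T$, since $T$ is convex and contains
$s \theta_i$. Thus $g \in \cF$. Fix $\xi \in S^{n-1}$ and $t \in \RR$. Integrating over the
$(n-1)$-dimensional hyperplane $t \xi + \xi^\perp$, we obtain
$$ g_\xi(t) = \frac{1}{N} \sum_{i=1}^N \int_{-1}^1 f_\xi \big( 2t - s (\theta_i \cdot \xi) \big) \, ds. $$
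Each of these $N$ integrals is at most $2 M(f)$. We use this bound for the indices with
$|\theta_i \cdot \xi| \leq a$, of which there are fewer than $N/4$ by (\ref{eq_slab}).
For any other index, the integral is at most
$$ \int_{-\infty}^{\infty} f_\xi \big( 2t - s (\theta_i \cdot \xi) \big) \, ds
= \frac{1}{|\theta_i \cdot \xi|} \leq \frac{1}{a}. $$
Consequently $g_\xi(t) \leq \frac14 \cdot 2 M(f) + 1/a$, as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm_example}}]
The number $m = \inf_{f \in \cF} M(f)$ is finite, and Proposition \ref{prop_step} shows that
$m \leq m/2 + 1/a$. Hence $m \leq 2/a$, and some $f \in \cF$ satisfies $M(f) \leq 3/a = 3000 \sqrt{n}$.
By Lemma \ref{lem_volume}, for every affine hyperplane $H \subseteq \RR^n$,
\begin{equation*}
|T|^{1/n} \int_H f \leq \frac{16 e^2}{n} \cdot 3000 \sqrt{n} \leq \frac{4 \cdot 10^5}{\sqrt{n}}. \qedhere
\end{equation*}
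\end{proof}

Substituting this body and this density in (\ref{eq_slicing}) gives $S_n \geq \sqrt{n} / (4 \cdot 10^5)$,
which finishes the proof of Theorem \ref{thm_main}.

\begin{remark} {\rm
The density can be described directly. Start from $X$ with any density $f \in \cF$, and apply the step of
Proposition \ref{prop_step} $k$ times. The outcome is the density of
$$ \sum_{j=1}^k 2^{-j} s_j \theta_{i_j} + 2^{-k} X, $$
where the $s_j \in [-1,1]$ and $i_j \in \{1, \ldots, N\}$ are uniform, and all variables are independent.
Its hyperplane integrals are at most $2/a + 2^{-k} M(f)$, so any sufficiently large $k$ will do.
Unlike in \cite{KK, KLi}, a further scale adds no vertices to the polytope, and so it costs no volume.
} \end{remark}

\end{document}
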